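\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vel}{\mathrm{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ff}{\mathfrak{f}}

\title[The sharp exponent for the weak inviscid limit]{The sharp structure-function exponent\\ for the weak inviscid limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that weak inviscid limits of Leray--Hopf solutions in dimension $d=2,3$ solve the Euler equations if the local longitudinal structure function of a single order $p\in[1,2]$ has an inertial-range exponent $\zeta_p>\frac d2(2-p)$. The case $p=2$ contains the criterion of Drivas and Nguyen. In a three-dimensional periodic pipe, and for every $p$ in an interval $[p_0,2]$ with $p_0<2$, this range of exponents is exactly optimal. We construct smooth solutions which start from rest, are driven by forces bounded in $L^\infty_tL^2_x$, and obey the bound with $\zeta_p=\frac32(2-p)$ at all scales, but whose weak limit is not a weak Euler solution. All of their loss of compactness is carried by two shrinking Hill vortices.
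\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be either a bounded $C^2$ domain in $\Rr^d$, $d=2,3$, or the periodic pipe
\[
\mathcal P:=\{x_1^2+x_2^2<1\}\times\Tt,\qquad \Tt=\Rr/2\pi\mathbb Z .
\]
We consider the Navier--Stokes system
\begin{equation}\label{NS}
\p_tu^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=\nu\Delta u^\nu+f^\nu,\qquad \nabla\cdot u^\nu=0\qquad\text{in }\Omega\times(0,T),
\end{equation}
with the no-slip condition, or with a Navier-friction condition whose nonnegative friction coefficient may depend on $\nu$. Let $H(\Omega)$ be the closure in $L^2$ of the solenoidal fields in $C_c^\infty(\Omega)$. We use two properties of Leray--Hopf solutions $u^\nu\in C_w([0,T];H(\Omega))$. First,
\begin{equation}\label{weak}
\int_0^T\!\!\int_\Omega\big(u^\nu\cdot\p_t\varphi+u^\nu\otimes u^\nu:\nabla\varphi-\nu\nabla u^\nu:\nabla\varphi+f^\nu\cdot\varphi\big)\,dxdt=0
\end{equation}
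for solenoidal $\varphi\in C_c^\infty(\Omega\times(0,T))$. Second, when the data are bounded in $L^2_x$ and the forces in $L^2_tL^2_x$, the energy inequality and the interior Korn inequality give
\begin{equation}\label{energy}
\sup_t\|u^\nu(t)\|_{L^2(\Omega)}^2+\nu\int_0^T\|\nabla u^\nu\|_{L^2(U)}^2\,dt\le C_U\qquad\text{for all }U\Subset\Omega.
\end{equation}
A \emph{weak Euler solution} is a field in $L^\infty(0,T;H(\Omega))$ which satisfies \eqref{weak} with $\nu=0$.

Constantin and Vicol \cite{CV} showed that weak limits of $u^\nu$ are weak Euler solutions if the local second-order structure function obeys a uniform power law in an inertial range, and the velocities converge weakly at almost every time. Drivas and Nguyen \cite{DN} removed the second assumption. Their theorem allows data bounded in $L^2$ and forces converging weakly in $L^2_tL^2_x$, and asks for an exponent $\zeta_2>0$ down to the scale $\nu^{1/(2-\zeta_2)}$. Drivas \cite{D} observed that longitudinal increments are enough. Lanthaler, Mishra and Par\'es-Pulido \cite{LMP} related uniform decay at an arbitrary rate to compactness. Each of these second-order conditions rules out both oscillation and concentration.

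Structure functions of order $p<2$ separate the two effects. Any positive exponent rules out oscillation, while energy may still concentrate on sets of codimension $c$ if $\zeta_p\le\frac c2(2-p)$. However, concentration need not prevent the limit from solving the Euler equations, as the concentration-cancellation theorems of DiPerna and Majda \cite{DM} and Delort \cite{Del} show. We ask which exponents force the limit to be a solution. Define
\[
S_p^\parallel(u;\ell,U):=\int_0^T\!\!\int_U\fint_{\mathbb S^{d-1}}\big|\big(u(x+\ell e,t)-u(x,t)\big)\cdot e\big|^p\,de\,dx\,dt .
\]

\begin{thm}\label{thm1}
Let $u_n$ be Leray--Hopf solutions on $\Omega\times[0,T]$ with viscosities $\nu_n\to0$, data bounded in $L^2(\Omega)$, and forces $f_n\rightharpoonup f$ in $L^2(0,T;L^2(\Omega))$. Suppose that for each $U\Subset\Omega$ there are $p\in[1,2]$ and positive numbers $\zeta_p$, $C$, $\eta_n$ such that
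\begin{equation}\label{SF}
S_p^\parallel(u_n;\ell,U)\le C\ell^{\zeta_p}\qquad\text{for }\ \eta_n\le\ell<{\rm dist}(U,\p\Omega),
\end{equation}
where
\begin{equation}\label{range}
\zeta_p>\frac d2(2-p),\qquad \eta_n^{\zeta_p}=o\big(\nu_n^{d(2-p)/4}\big).
\end{equation}
Then every subsequence converging weakly in $L^2(0,T;L^2(\Omega))$ converges strongly in $L^2(0,T;L^2_{loc}(\Omega))$, and its limit is a weak Euler solution with force $f$.
\end{thm}

The choice $\eta_n=\sqrt{\nu_n}$ is always allowed, and for $p=2$ so is any $\eta_n\to0$. In three dimensions the Kolmogorov value $\zeta_p=p/3$ satisfies \eqref{range} when $p>18/11$. Theorem \ref{thm1} is a compactness statement with a short proof, in the spirit of the borderline embeddings of \cite{LNT,T}. Our main result is that the equations give nothing beyond it, even at the endpoint.

\begin{thm}\label{thm2}
There is $p_0<2$ with the following property. For every $T>0$ there are $\nu_n\to0$ and smooth solutions $u_n$ of \eqref{NS} on $\mathcal P\times[0,T]$, supported in $\{x_1^2+x_2^2\le\frac14\}$, such that:
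\begin{enumerate}
\item[(a)] $u_n(0)=0$, and both $u_n$ and the forces $f_n$ are bounded in $L^\infty(0,T;L^2(\mathcal P))$;
\item[(b)] for all $p\in[p_0,2]$ and all $h\in\Rr^3$,
\[
\sup_n\sup_{t\in[0,T]}\int|u_n(x+h,t)-u_n(x,t)|^p\,dx\le C|h|^{\frac32(2-p)};
\]
\item[(c)] $u_n\rightharpoonup u$ and $f_n\rightharpoonup f$ in $L^2(0,T;L^2(\mathcal P))$, and $u$ is not a weak Euler solution with force $f$.
\end{enumerate}
\end{thm}

These solutions vanish near the wall. They therefore satisfy either boundary condition, and may also be viewed as solutions on $\Tt^3$. The two theorems together say that in the pipe, for each $p\in[p_0,2]$, \emph{the bound \eqref{SF} with $\eta_n=\sqrt{\nu_n}$ guarantees that weak limits solve the Euler equations if and only if $\zeta_p>\frac32(2-p)$.}

A single fast vortex of radius $R$ and amplitude $R^{-3/2}$ shows that compactness can fail at the endpoint. Its stress has zero divergence, so it does not spoil the limit equation. The difficulty in Theorem \ref{thm2} is to make such a vortex exchange momentum with the large-scale flow. Doing so by direct forcing would cost $R^{-3/2}$ in $L^2$.

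The closest earlier constructions use convex integration. Bru\`e, Colombo and Kumar \cite{BCK} generate a stress by averaging over the orbit of a modulated dipole. Nguyen and Wang \cite{NW} do this with Hill vortices at the same scaling as ours. We take the idea of a fast modulated vortex from these papers. Zhang and Zheng \cite{ZZ} realize general concentration defects by distributional solutions at fixed viscosity. The solutions of \cite{NW,ZZ} are unforced, but are not required to satisfy an energy inequality. Ours are forced and smooth, so they belong to the class covered by Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm1}}

We pass to a subsequence with $u_n\rightharpoonup u$. The first lemma is standard.

\begin{lemma}\label{slices}
Even without \eqref{SF}, $u$ has a representative with $u_n(t)\rightharpoonup u(t)$ in $L^2(\Omega)$ for every $t$.
\end{lemma}

\begin{proof}
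For solenoidal $\varphi\in C_c^\infty(\Omega)$, the functions $t\mapsto\int u_n\cdot\varphi\,dx$ are bounded in $H^1(0,T)$ by \eqref{weak} and \eqref{energy}. Hence they converge uniformly. Such $\varphi$ are dense in $H(\Omega)$, in which $u_n(t)$ is bounded.
\end{proof}

Let $M_\ell$ denote averaging over balls of radius $\ell$.

\begin{lemma}\label{ball}
We have $\|M_\ell u_n-u_n\|_{L^p(U\times(0,T))}\le d\,S_p^\parallel(u_n;\ell,U)^{1/p}$.
\end{lemma}

\begin{proof}
If $v$ is solenoidal, then $v_i(x+h)=\nabla_h\cdot(h_i\,v(x+h))$. The divergence theorem gives $M_\ell v(x)=d\fint(v(x+\ell e)\cdot e)\,e\,de$. Subtract $v(x)=d\fint(v(x)\cdot e)\,e\,de$ and apply Jensen's inequality.
\end{proof}

Fix $K\Subset U\Subset\Omega$, and put $\sigma=\zeta_p/p$ and $\gamma=d(\frac1p-\frac12)$. Then \eqref{range} says that $\sigma>\gamma$ and $\eta_n^\sigma\nu_n^{-\gamma/2}\to0$. Fix small $\ell_0,\ve>0$. Set $\ell_j=2^{-j}\ell_0$ and $h=\ve\sqrt{\nu_n}$, and choose $J$ with $\eta_n\le\ell_J<2\eta_n$. Then
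\begin{align*}
u_n-M_hM_{\ell_0}^2u_n={}&(1-M_h)u_n+M_h(1+M_{\ell_J})(1-M_{\ell_J})u_n\\
&+\sum_{j=0}^{J-1}M_h(M_{\ell_{j+1}}+M_{\ell_j})(M_{\ell_{j+1}}-M_{\ell_j})u_n .
\end{align*}
Young's inequality gives $\|M_\ell\|_{L^p\to L^2}\le C\ell^{-\gamma}$. We use \eqref{energy} for the first term and Lemma \ref{ball} for the others, and find
\[
\|u_n-M_hM_{\ell_0}^2u_n\|_{L^p(0,T;L^2(K))}\le C\big(\ve+h^{-\gamma}\eta_n^\sigma+\ell_0^{\sigma-\gamma}\big).
\]
By Lemma \ref{slices}, $M_hM_{\ell_0}^2u_n\to M_{\ell_0}^2u$ pointwise and boundedly on $K\times[0,T]$. Letting $n\to\infty$ and then $\ve,\ell_0\to0$, we get $u_n\to u$ in $L^p(0,T;L^2(K))$. By \eqref{energy} the convergence also holds in $L^2(0,T;L^2(K))$. We may therefore pass to the limit in \eqref{weak}. \qed

\section{Proof of Theorem \ref{thm2}}

All our flows are axisymmetric. We use cylindrical coordinates $(r,\vartheta,z)$ and the variable $y=r^2/2$, so that $dx=dy\,d\vartheta\,dz$. A stream function $\psi(z,y,t)$ defines the solenoidal field
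\[
\vel[\psi]:=\psi_y\,e_z-r^{-1}\psi_z\,e_r ,
\]
whose trajectories obey $\dot z=\psi_y$ and $\dot y=-\psi_z$. This field is smooth if $\psi/y$ is smooth up to $y=0$. We write
\[
E[u]:=\p_tu+u\cdot\nabla u,\qquad \|g\|_*:=\sup_{t\in[0,T]}\|\mathbb Pg(t)\|_{L^2(\mathcal P)},
\]
where $\mathbb P$ is the orthogonal projection onto $H(\mathcal P)$. It annihilates gradients of Lipschitz functions. We fix a smooth even cutoff $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

The construction has two parts. We first build a flow which solves the Euler equations up to a bounded force and an outward force $\Theta r^{-3}e_r$. We then supply the outward force as the centrifugal force of many thin swirling rings. The following definition lists what the second part requires. Its first line expresses the conservation of swirl.

A pair $(\psi,\Theta)$ of smooth functions is \emph{$\lambda$-admissible on} $I=[y_-,y_+]$ if, on $\Tt\times I\times[0,T]$,
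\begin{gather}
\p_t\int_\Tt\Theta\,dz=\p_y\int_\Tt\Theta\,\psi_z\,dz,\qquad \int_\Tt\Theta\,\psi_z\,dz=0\ \text{ at }y=y_\pm,\label{balance}\\
\Theta\ge\lambda^{-1},\qquad \|\psi\|_{C^4_{z,y,t}}+\|\Theta\|_{C^4_{z,y,t}}\le\lambda,\qquad I\subset[\lambda^{-1},\tfrac18],\qquad |I|\ge\lambda^{-1}.\notag
\end{gather}

\begin{prop}\label{gas}
There are an absolute constant $C_0$ and a number $\lambda_0(T)$ such that the following holds. If $(\psi,\Theta)$ is $\lambda$-admissible on $I$ and $\lambda\ge\lambda_0$, then there is a smooth solenoidal field $w$, supported in $\{y_-<y<y_+\}$, such that
\[
\big\|E[\vel[\psi]+w]-E[\vel[\psi]]+\one_I\Theta\, r^{-3}e_r\big\|_*\le\lambda^{-1}
\]
and, for every $t\in[0,T]$,
\[
\|w\|_{L^2}^2\le 7\iint_{\Tt\times I}\Theta\, r^{-2}\,dzdy+\lambda^{-1},\qquad \|w\|_{C^1_x}\le\lambda^{C_0}.
\]
\end{prop}

Hill's spherical vortex \cite{Hill} is the field $\mathcal H=\vel[y\,\ff_0(|x|)]$, where $\ff_0(s)=\frac12(5-3s^2)$ for $s\le1$ and $\ff_0(s)=s^{-3}$ for $s\ge1$. It is Lipschitz, belongs to $W^{1,p}(\Rr^3)$ for all $p>1$, and direct integration gives
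\begin{equation}\label{aniso}
\int_{\Rr^3}\Big(\mathcal H_z^2-\frac12\mathcal H_r^2\Big)dx=\frac{16\pi}7-\frac{2\pi}7=2\pi ,
\end{equation}
where $\mathcal H_z$ and $\mathcal H_r$ are its components. Set
\[
A(s)=\big(1+\tfrac12\cos2\pi s\big)^{1/2},\qquad Z(s)=2\pi\int_0^sA\Big/\int_0^1A .
\]
Given a period $\tau$, let $A_j(t)=A(t/\tau+j/2)$ and $Z_j(t)=Z(t/\tau+j/2)$ for $j=0,1$. The points $Z_0,Z_1\in\Tt$ stay at distance at least $2$, and $A_0^2+A_1^2=2$.

\begin{prop}\label{relaxed}
Fix a sufficiently large integer $B$. For large $n$ put $\delta=2^{-n}$ and $R=\delta^B$. Let $I_k$ be the intervals of $y$ given by
\[
I_k=\{2^{-k-1}\le r\le2^{-k}\}\quad(1\le k<n),\qquad I_n=\{R^6\le r\le\delta\}.
\]
There are $\tau\simeq R^{3/2}$, stream functions $\psi$ and $\psi^{\rm s}$ of smooth fields supported in $\{r\le\frac12\}$, and functions $\Theta_1,\dots,\Theta_n$ with the following properties. The constants $C$ and $s_0>0$ are independent of $n$.
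\begin{enumerate}
\item[(i)] $\big\|E[\vel[\psi]]-\sum_{k\le n}\one_{I_k}\Theta_k\,r^{-3}e_r\big\|_*\le C$.
\item[(ii)] For $k<n$, the pair $(\psi^{\rm s},\Theta_k)$ is $C2^{10k}$-admissible on $I_k$, and $\Theta_k\le C2^{-k}$. Moreover, $\|\vel[\psi-\psi^{\rm s}]\|_{C^1_x(\{r\ge\delta\})}\le R$.
\item[(iii)] The pair $(\psi,\Theta_n)$ is $R^{-C}$-admissible on $I_n$, and $\iint_{\Tt\times I_n}\Theta_n r^{-2}\,dzdy\le\delta^{1/2}$.
\item[(iv)] The field $\vel[\psi]-\mathcal H_n$ is bounded in $L^\infty_tH^{s_0}_x$, where
\[
\mathcal H_n:=\sum_{j=0,1}A_j\,\chi\big(16|x-Z_je_z|\big)\,R^{-3/2}\,\mathcal H\Big(\frac{x-Z_je_z}R\Big).
\]
\end{enumerate}
\end{prop}

We prove the propositions in the next two sections, and deduce Theorem \ref{thm2} now.

\medskip\noindent\textbf{Step 1: the solutions.}
Fix $B>10C_0$ large enough for Proposition \ref{relaxed}. Apply Proposition \ref{gas} to the pairs in (ii) and (iii), enlarging $C$ so that $C\ge\lambda_0$. This gives fields $w_1,\dots,w_n$ with disjoint supports. Set
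\[
v_n=\vel[\psi]+\sum_{k\le n}w_k .
\]
For $k<n$, replacing the background $\vel[\psi^{\rm s}]$ of $w_k$ by $\vel[\psi]$ adds two bilinear terms of size at most $R(C2^{10n})^{C_0}$. Their sum over $k$ tends to zero. The errors $\lambda^{-1}$ are summable, so (i) gives $\|E[v_n]\|_*\le C$.

For every $k\le n$ we have $\|w_k\|_{L^2}\le C2^{-k/4}$ and $\|w_k\|_{H^1}\le C2^{Ck}$. By interpolation and (iv), there is $s\in(0,1)$ such that
\begin{equation}\label{rest}
v_n-\mathcal H_n\quad\text{is bounded in }L^\infty(0,T;H^s).
\end{equation}
None of the exponents depends on $T$. To start from rest, define
\[
u_n(x,t)=\frac tT\,v_n\Big(x,\frac{t^2}{2T}\Big),\qquad f_n=\mathbb PE[u_n]-\nu_n\Delta u_n ,
\]
where $\nu_n\to0$ is so small that $\nu_n\Delta u_n\to0$ uniformly. We have $E[u_n]=T^{-1}v_n+(t/T)^2E[v_n]$, with the right side evaluated at time $t^2/2T$. Hence (a) holds. We extract weakly convergent subsequences.

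\medskip\noindent\textbf{Step 2: the structure functions.}
For $\frac65\le p\le2$, scaling gives
\[
\int|\mathcal H_n(x+h)-\mathcal H_n(x)|^p\,dx\le CR^{3-\frac{3p}2}\min\{1,(|h|/R)^p\}\le C|h|^{\frac32(2-p)} .
\]
By \eqref{rest} and H\"older's inequality, the same integral for $v_n-\mathcal H_n$ is at most $C\min\{1,|h|^{sp}\}$. This proves (b) with $p_0=6/(3+2s)$.

\medskip\noindent\textbf{Step 3: the defect.}
Let $\widetilde{\mathcal H}_n(t)=(t/T)\,\mathcal H_n(t^2/2T)$. It tends weakly to zero at each time. By \eqref{rest}, Lemma \ref{slices} and Rellich's theorem, $u_n-\widetilde{\mathcal H}_n\to u$ strongly in $L^2_tL^2_x$. Passing to the limit in \eqref{weak}, we get
\begin{equation}\label{defect}
\iint\big(u\cdot\p_t\varphi+u\otimes u:\nabla\varphi+f\cdot\varphi\big)=-\lim_{n\to\infty}\iint\widetilde{\mathcal H}_n\otimes\widetilde{\mathcal H}_n:\nabla\varphi .
\end{equation}
Take $\varphi=\gamma(t)\,\vel[y\chi(4r)\phi(z)]$, where $0\le\gamma\in C_c^\infty(0,T)$ is nonzero and $\phi=A'\circ Z^{-1}$. On the axis, $\nabla\varphi=\gamma\phi'\,{\rm diag}(-\frac12,-\frac12,1)$. By \eqref{aniso} and averaging over the period $\tau\to0$, the limit in \eqref{defect} equals
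\[
4\pi\int_0^T\gamma(t)\frac{t^2}{T^2}\,dt\ \int_0^1A^2\,\phi'(Z)\,ds .
\]
Since $Z'$ is a positive multiple of $A$, the last integral is a positive multiple of $\int_0^1AA''=-\int_0^1(A')^2\ne0$. This proves (c). \qed

\section{Proof of Proposition \ref{gas}}

A thin ring with swirl is pushed away from the axis as if it were buoyant. If it also has a small circulation, it drifts parallel to the axis at the speed for which lift balances this push. This balance is familiar for buoyant vortices, see e.g.\ \cite{CG}. A very small force can change a very small circulation by a large factor. It can therefore control how long each ring spends at each point.

In this section $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le\lambda^CY$ with $C$ absolute. Let $N=\lceil\lambda^{C_1}\rceil$, where the absolute constant $C_1$ is chosen last, and put
\[
V=N^6,\qquad a=N^{-14},\qquad \ell=N^{-1/2},\qquad M=\iint_{\Tt\times I}\Theta\,dzdy,\qquad \mu=M/N^2 .
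\]
By \eqref{balance}, $M$ is constant. We write $v=\vel[\psi]$ and $D^v=\p_t+\psi_y\p_z-\psi_z\p_y$.

\medskip\noindent\textbf{Step 1: action and angle.}
Let $\bar\Theta=\int_\Tt\Theta\,dz$, and set
\[
\alpha(y,t)=\frac1M\int_{y_-}^y\bar\Theta\,dy'\in[0,1],\qquad \beta(z,y,t)=\frac1{\bar\Theta}\int_0^z\Theta\,dz'\in\Rr/\mathbb Z .
\]
These are bi-Lipschitz coordinates with constants $O(1)$, and $M\,d\alpha\,d\beta=\Theta\,dzdy$. By \eqref{balance} we have $M\alpha_t=\int\Theta\psi_z\,dz$, and hence $\int\Theta\,D^v\alpha\,dz=0$. So there is a function $\Xi$, periodic in $z$, with
\[
\Xi_z=\beta_z\,D^v\alpha,\qquad \|\Xi\|_{C^1}\lesssim1.
\]
Define a speed $W$ and a circulation parameter $q$, as functions of $(z,y,t)$, by
\begin{equation}\label{Wq}
D^v\beta+W\beta_z=V,\qquad 2\pi qW=\mu r^{-4}.
\end{equation}
Up to powers of $\lambda$, $W$ is comparable to $V$ and $q$ is comparable to $aV=N^{-8}$. The first derivatives of $\log W$ and $\log q$ are $O(1)$. Furthermore,
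\begin{equation}\label{adiabatic}
(D^v+W\p_z)(\alpha-\Xi/V)=V^{-1}\big(D^v\beta\,D^v\alpha-D^v\Xi\big)=O(V^{-1}).
\end{equation}

\medskip\noindent\textbf{Step 2: one ring.}
Given a center $X=(z_*,y_*)$ and a time $t$, evaluate $W$ and $q$ there, and put
\[
\rho=\sqrt{2y_*},\qquad \ve=a\rho^{-1/2},\qquad \xi=\Big(z-z_*,\frac{y-y_*}\rho\Big),\qquad s=|\xi| .
\]
The core $\{s<\ve\}$ has area $\pi a^2$ in the $(z,y)$ plane. Let $\kappa$ be the first positive zero of the Bessel function $J_1$, and let $\mathcal L(s)=-\int_s^\infty\chi(s'/\ell)\,ds'/s'$. Define
\[
\phi(\xi)=\begin{cases}
q\mathcal L(s)+W\ve^2\chi(s/\ell)\,\xi_2/s^2,& s\ge\ve,\\[1mm]
q\mathcal L(\ve)+W\xi_2-2W\ve\,\dfrac{J_1(\kappa s/\ve)}{\kappa J_1'(\kappa)}\,\dfrac{\xi_2}s,& s\le\ve .
\end{cases}
\]
Outside the core this is potential flow with circulation around a moving disc, cut off at distance $\ell$. Inside it is the Lamb--Chaplygin dipole \cite{MvH}. Put
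\[
\mathsf w=(\p_2\phi,-\p_1\phi),\qquad \tilde\phi=\phi-W\xi_2-q\mathcal L(\ve).
\]
Then $\tilde\phi=0$ on the circle $s=\ve$. There $\p_s\tilde\phi$ equals $q/\ve-2W\xi_2/\ve$ from outside and $-2W\xi_2/\ve$ from inside. It follows that the pressure
\[
\Pi=\frac12\big(W^2-|\nabla\tilde\phi|^2\big)+\frac{\one_{\{s<\ve\}}}{2\ve^2}\big(4qW\xi_2-q^2-\kappa^2\tilde\phi^2\big)
\]
is continuous. Both $\phi$ and $\Pi$ vanish for $s\ge2\ell$.

Off the circle we have the identity $(\mathsf w-We_1)\cdot\nabla\mathsf w=\frac12\nabla|\nabla\tilde\phi|^2-\Delta\tilde\phi\,\nabla\tilde\phi$. Inside, $\Delta\tilde\phi=-\kappa^2\ve^{-2}\tilde\phi$. Outside, $\Delta\tilde\phi$ is supported in $\{\ell\le s\le2\ell\}$ and equals $-2\pi q\,k(s)+O(Va^2\ell^{-3})$, where
\[
k(s)=-\frac{\chi'(s/\ell)}{2\pi s\ell},\qquad \int_{\Rr^2}k\,d\xi=1 .
\]
With \eqref{Wq} we conclude that, off the circle,
\begin{equation}\label{planar}
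(\mathsf w-We_1)\cdot\nabla\mathsf w+\nabla\Pi=\Big(\frac{\mu}{\pi a^2\rho^3}\one_{\{s<\ve\}}-\frac\mu{\rho^4}\,k(s)\Big)e_2+O(q^2\ell^{-3})\one_{\{s\le2\ell\}} .
\end{equation}
Suppose the center moves with $\dot z_*=O(V)$ and $\dot y_*=O(1)$. Then $W$, $q$ and $\ve$ have logarithmic time derivatives $O(V)$. On each side of the circle the formulas give
\begin{equation}\label{ringbounds}
|\mathsf w|+(s+a)|\nabla\mathsf w|\lesssim\frac{N^{-8}}{s+a},\qquad \big|\p_t|_\xi\,\mathsf w\big|+(s+a)|\nabla\Pi|\lesssim\frac{N^{-2}}{s+a}.
\end{equation}
The stream function of the ring is $\rho\phi(\xi)$. Its velocity is $\mathsf w_1e_z+(\rho/r)\mathsf w_2e_r$.

\medskip\noindent\textbf{Step 3: the motion of the rings.}
At time zero, divide the $(\alpha,\beta)$ cylinder into squares of side $1/N$. Place a ring at the center of each square for which $N^{-1/4}\le\alpha\le1-N^{-1/4}$. We attach the index $i$ to all quantities of the $i$-th ring, and write $X_i=(z_i,y_i)$. The centers move according to
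\begin{equation}\label{ODE}
\dot X_i=(\p_y\psi_i,-\p_z\psi_i)(X_i,t)+(W_i,0),\qquad \psi_i:=\psi+\sum_{j\ne i}\rho_j\phi_j .
\end{equation}
As long as the centers are separated by $\gtrsim N^{-1}$, the other rings contribute $O(N^2\cdot N^{-8}\cdot N)=O(N^{-5})$ to $\dot X_i$. By \eqref{Wq} and \eqref{adiabatic},
\begin{equation}\label{grid}
\alpha(X_i(t),t)=\alpha(X_i(0),0)+O(N^{-5}),\qquad \beta(X_i(t),t)=\beta(X_i(0),0)+Vt+O(N^{-5}).
\end{equation}
A continuity argument shows that the separation and \eqref{grid} persist on $[0,T]$. In particular, the sets $\{s_i\le3\ell\}$ lie in $\{y_-<y<y_+\}$, and the sets $\{s_i\le2d_0\}$ are disjoint for some $d_0\gtrsim N^{-1}$.

The other rings contribute $O(N^{m-6})$ to the derivatives of $\psi_i$ of order $m\ge1$ on $\{s_i\le d_0\}$. So on this set the spatial derivatives of $\psi_i$ of orders one to three are $O(1)$, and their time derivatives are $O(V)$. Also $\dot y_i=O(1)$ and $\ddot y_i=O(V)$.

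We now make the cores exactly material. Let $T_i$ be the first-order Taylor polynomial of $\psi_i$ at $X_i$, and set
\[
\psi_i^{\rm c}=-\chi\Big(\frac{s_i}{2\ve_i}\Big)\Big(\psi_i-T_i+\frac{\dot y_i}{4y_i}(z-z_i)(y-y_i)\Big).
\]
The field $\vel[\psi_i^{\rm c}]$ is $O(a)$, its gradient is $O(1)$, and its time derivative is $O(V)$. Define
\[
\tilde w=\sum_i\Big(\vel[\rho_i\phi_i+\psi^{\rm c}_i]+\frac\Gamma r\one_{\{s_i<\ve_i\}}e_\vartheta\Big),\qquad \Gamma^2=\frac\mu{\pi a^2}.
\]
By \eqref{ODE}, the total stream function on $\{s_i\le2\ve_i\}$ is, up to a function of time,
\[
\dot z_i(y-y_i)-\dot y_i(z-z_i)-\frac{\dot y_i}{4y_i}(z-z_i)(y-y_i)+\rho_i\tilde\phi_i .
\]
The first three terms generate the flow which keeps $\xi_i/\ve_i$ fixed, and the last vanishes on $s_i=\ve_i$. Hence the boundary of each core moves with the normal component of $v+\tilde w$, computed from either side. In particular $\tilde w$ is solenoidal.

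\medskip\noindent\textbf{Step 4: the residual.}
Set
\[
\Sigma=N^{-2}\sum_i\frac{\one_{\{s_i\le2\ell\}}}{s_i+a}.
\]
By separation, the terms with $s_i>d_0$ add up to $O(\ell)$. The remaining terms have disjoint supports. Thus $\|\Sigma\|_{L^2}\lesssim\ell+N^{-1}\sqrt{\log N}\lesssim N^{-1/2}$. We claim that, off the core boundaries,
\begin{equation}\label{residual}
E[v+\tilde w]+\nabla\sum_i\Pi_i=E[v]-\sum_i\frac\mu{\rho_i^4}\,k(s_i)\,e_r+O(\Sigma).
\end{equation}

Let $u=v+\tilde w$, and let $D$ be its material derivative acting on scalars. The components of $E[u]$ are $Du_z$, $Du_r-u_\vartheta^2/r$ and $r^{-1}D(ru_\vartheta)$. The last vanishes, because $ru_\vartheta$ is piecewise constant. In the $i$-th core,
\[
u_\vartheta^2/r=\mu/(\pi a^2\rho_i^3)+O(\mu/a),\qquad \mu/a\lesssim\Sigma .
\]
The meridional part of $\tilde w$ is $O(\Sigma)$, so $(D-D^v)v=O(\Sigma)$. The meridional part of $u$ is $O(V)$. Hence $D\vel[\psi_i^{\rm c}]=O(V)$, while $\Sigma\gtrsim V^2$ on the support of $\psi_i^{\rm c}$.

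It remains to treat the velocities of the rings. By \eqref{ODE},
\[
D\xi_i=\mathsf w_i-W_ie_1+\mathsf e_i,\qquad |\mathsf e_i|\lesssim\begin{cases}s_i+a,& s_i\le d_0,\\ s_i+\Sigma,& d_0<s_i\le2\ell .\end{cases}
\]
The sum of $|\nabla\mathsf w_i|$ over those $i$ with $s_i>d_0$ is $O(N^{-4})$. So \eqref{ringbounds} gives
\[
\sum_i\big|D\mathsf w_i-(\mathsf w_i-W_ie_1)\cdot\nabla\mathsf w_i\big|\le\sum_i\Big(\big|\p_t|_\xi\,\mathsf w_i\big|+|\mathsf e_i||\nabla\mathsf w_i|\Big)\lesssim\Sigma .
\]
Finally, the radial velocity carries the factor $\rho_i/r$, and $\p_r\Pi_i=(r/\rho_i)\p_2\Pi_i$. We have $\rho_i/r=1+O(s_i)$ and $D(\rho_i/r)=O(V)$. By \eqref{ringbounds}, replacing these factors by $1$ costs $O(\Sigma)$. Summing \eqref{planar} over $i$ now gives \eqref{residual}, since its first term cancels $u_\vartheta^2/r$ and $q^2\ell^{-3}\lesssim N^{-2}$.

\medskip\noindent\textbf{Step 5: averaging and smoothing.}
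Translate the squares of Step 3 by $Vt$ in $\beta$. Each has measure $\mu$ for $\Theta\,dzdy$, and by \eqref{grid} lies within $O(1/N)$ of its ring. The sum in \eqref{residual} is therefore a Riemann sum for
\[
\iint\Theta(X)\,\rho^{-4}\,k(s)\,dX=\Theta r^{-3}+O(\ell).
\]
The kernel has Lipschitz constant $O(\ell^{-3})$ in $X$ and support of area $O(\ell^2)$, so the quadrature error is $O(1/N\ell)$. This holds outside layers of width $O(N^{-1/4})$ at $y=y_\pm$, and in those layers the sum is $O(1)$. The sum thus differs from $\one_I\Theta r^{-3}$ by $O(N^{-1/8})$ in $L^2$. In the same way,
\[
\|\tilde w\|_{L^2}^2\le2\pi\iint\Theta r^{-2}\,dzdy+O(N^{-1}).
\]

Let $w$ be the spatial mollification of $\tilde w$ at scale $N^{-C_2}$, with $C_2$ a large absolute constant. It is smooth in space and time, is supported in $\{y_-<y<y_+\}$, and has $C^1$ norm at most $N^C$. By Lemma \ref{sheet} in the appendix, $\|E[v+w]-E[v+\tilde w]\|_{L^2}\le N^{-1}$. Since $\sum\Pi_i$ is Lipschitz, the proposition follows on taking $C_1$ large. \qed

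\section{Proof of Proposition \ref{relaxed}}

The stream function is a sum of five parts,
\[
\psi=\psi^{\rm h}+\psi^{\rm t}+\psi^{\rm w}+\psi^{\rm s}+\psi^{\rm m}.
\]
The first describes two Hill vortices with varying impulse. A small \emph{tilt} $\psi^{\rm t}$ carries the change of impulse out to a radius $r_1\gg R$. A \emph{wake} $\psi^{\rm w}$ replaces this moving source of momentum by its time average. It plays the role of the temporal correctors of \cite{BV,BCK}. \emph{Steady} waves $\psi^{\rm s}$ carry the averaged momentum out to distance one by their Reynolds stress. A \emph{mean} shear $\psi^{\rm m}$ removes the average in $z$ of the remaining errors.

Put $\Lambda=\delta^{-100}$ and $r_1=\Lambda R$. In this section $\lesssim$ hides constants independent of $n$. The exponents $C$ in the finitely many factors $\Lambda^C$ below are absolute. We take $B$ so large that these factors are all $o(R^{-1/20})$.

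\medskip\noindent\textbf{Step 1: the vorticity equation.}
Write
\[
L\psi=-\psi_{yy}-r^{-2}\psi_{zz},\qquad \{\psi,\phi\}=\psi_y\phi_z-\psi_z\phi_y,\qquad \cB(\psi,\phi)=\{\psi,L\phi\}+\{\phi,L\psi\}.
\]
The operator $r^{-1}e_\vartheta\cdot{\rm curl}$ maps $\vel[\psi]$ to $L\psi$, and $E[\vel[\psi]]$ to
\[
\cE[\psi]:=\p_tL\psi+\{\psi,L\psi\}.
\]
A curl-free field on $\mathcal P$ which vanishes near the wall is a gradient. Hence, for smooth functions supported in $\{r\le\frac12\}$, with $\Theta$ vanishing near the axis,
\begin{equation}\label{uncurl}
\cE[\psi]=r^{-4}\p_z\Theta+e\quad\Longrightarrow\quad\big\|E[\vel[\psi]]-\Theta r^{-3}e_r\big\|_*\le\sup_t\Big\|\int_y^\infty e\,dy'\Big\|_{L^2(\mathcal P)} .
\end{equation}
From $\{\psi,\phi\}=\p_z(\psi_y\phi)-\p_y(\psi_z\phi)$ we get
\begin{equation}\label{flux}
\{\psi,L\psi\}=\p_y^2(\psi_z\psi_y)+\p_z\mathcal Q(\psi),\qquad \mathcal Q(\psi)=\psi_yL\psi+\tfrac12\p_y\big(r^{-2}\psi_z^2-\psi_y^2\big).
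\end{equation}
In particular,
\begin{equation}\label{means}
\int_\Tt L\psi\,dz=-\p_y^2\int_\Tt\psi\,dz,\qquad \int_\Tt\cB(\psi,\phi)\,dz=\p_y^2\int_\Tt(\psi_z\phi_y+\phi_z\psi_y)\,dz .
\end{equation}

Let $\hat r=r+R$. For $q\in\{1,\infty\}$ define the function of $r$
\[
[F]_q=\sup_t\max_{i+j\le m}\big\|(r\p_r)^i(\hat r\p_z)^jF\big\|_{L^q(\Tt,dz)} .
\]
We take $m=10$ for the first four stream functions. Since $\p_y=r^{-2}(r\p_r)$,
\begin{equation}\label{bilinear}
r^4[L\psi]_q\lesssim r^2[\psi/y]_q,\qquad [\psi_z\phi_y+\phi_z\psi_y]_1+r^4[\cB(\psi,\phi)]_1\lesssim\frac{r^2}{\hat r}\,[\psi/y]_1\,[\phi/y]_\infty ,
\end{equation}
with $m$ lowered by three on the left. At most two such losses occur in succession. For the functions $\Theta$ below we take $m=1$ unless we say otherwise.

\medskip\noindent\textbf{Step 2: the vortices.}
We need a smooth Hill vortex whose error is an \emph{outward} force. If $\ff$ is any function of $s=|x|$ and $c$ is a constant, then
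\begin{equation}\label{spherical}
L(y\ff)=\omega(s):=-\tfrac12\big(\ff''+4\ff'/s\big),\qquad \{y\ff-cy,\omega\}=(\ff-c)\,\omega'\,z/s .
\end{equation}
Regard $\ff_0$ as a radial function on $\Rr^5$, where $-\frac12\Delta\ff_0=\frac{15}2\one_{\{s<1\}}$. Let $\ff_\ve$ be its convolution there with a radially decreasing mollifier of radius $\ve$. The corresponding $\omega$ decreases from $\frac{15}2$ to $0$ across the layer $|s-1|\le\ve$, and $\ff_\ve=s^{-3}$ beyond that layer. We choose
\[
\ff(s)=\ff_\delta(s)-R^{1/2}\Lambda^{-3}\,\ff_{1/2}\Big(\frac s{8\Lambda}\Big),\qquad c=\ff(1+\delta),\qquad Q(s)=\int_s^\infty(c-\ff)\,\omega'\,ds' .
\]
Then $c\to1$, and the bracket in \eqref{spherical} equals $\p_zQ$. The function $\omega'$ is supported in two layers. For $|s-1|\le\delta$ we have $-C/\delta\le\omega'\le0$ and $-C\delta\le c-\ff\le0$. For $4\Lambda\le s\le12\Lambda$ we have $c-\ff\simeq1$ and $\omega'\ge0$, with integral $\simeq R^{1/2}\Lambda^{-5}$. Therefore
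\begin{equation}\label{Q}
R^{1/2}\Lambda^{-5}\one_{\{s\le4\Lambda\}}\lesssim Q\lesssim\delta\one_{\{s\le2\}}+R^{1/2}\Lambda^{-5}\one_{\{s\le12\Lambda\}} .
\end{equation}
The function $s|Q'|$ obeys the same upper bound with $\delta$ replaced by $1$.

Let $P_j=R^{3/2}A_j$, and fix $\tau\simeq R^{3/2}$ by requiring $\dot Z_j=cR^{-3}P_j$. Then $|\dot P_j|\lesssim1$. A superscript $(j)$ will denote translation by $Z_j(t)$ in $z$. Set
\[
\Psi=\chi(16|x|)\,R^{-3}y\,\ff(|x|/R),\qquad \psi^{\rm h}=\sum_jP_j\Psi^{(j)},\qquad \Theta^{\rm h}=\sum_jP_j^2R^{-8}r^4\,Q(|x|/R)^{(j)} .
\]
By \eqref{spherical},
\begin{equation}\label{Eh}
\cE[\psi^{\rm h}]=\sum_j\dot P_jL\Psi^{(j)}+r^{-4}\p_z\Theta^{\rm h}+\cE_0 .
\end{equation}
Here $\cE_0$ comes from the cutoff. It is supported in $\frac1{16}\le|x-Z_je_z|\le\frac18$, and is bounded because $P_j\dot Z_j\lesssim1$. We also record
\begin{equation}\label{hbounds}
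\hat r[\Psi/y]_\infty+[\Psi/y]_1\lesssim\delta^{-10}\hat r^{-2},\qquad \int_\Tt\Theta^{\rm h}dz\lesssim\delta,\qquad [\Theta^{\rm h}]_1\lesssim1 .
\end{equation}

\medskip\noindent\textbf{Step 3: the wake.}
Let $\Psi_0=(1-\chi(|x|/r_1))\Psi$, and set
\[
\Psi_1=\Psi_0-\chi(r/r_1)\,\frac{\chi(z/r_1)}{r_1\int\chi}\int\Psi_0\,dz,\qquad \mathfrak m(y)=\int\Psi_1\,dz .
\]
Then $\Psi_1$ is even in $z$, and $\Psi-\Psi_1$ is supported in the box $\mathcal C=\{|z|\le2r_1,\ r\le2r_1\}$. The function $\mathfrak m$ is supported in $r_1\le r\le\frac18$. The function $\Psi_1/y$ and all its derivatives $(r\p_r)^i(\hat r\p_z)^j$ are $\lesssim(r_1+|x|)^{-3}$. In particular $|(r\p_r)^i\mathfrak m|\lesssim1$.

Write $P_j=\mathsf P(Z_j)$ with $\mathsf P=R^{3/2}A\circ Z^{-1}$. Put $G=2\mathsf P/\tau$ and $F=G'$. Thus $G$ is a bounded multiple of a fixed smooth even function on $\Tt$. With ${\rm saw}(s)=s-\lfloor s\rfloor-\frac12$, define
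\[
\sigma(z,t)=\mathsf P'(z)\sum_j{\rm saw}\big(t/\tau+j/2-Z^{-1}(z)\big),\qquad \psi^{\rm w}=\sigma*\Psi_1,
\]
where $*$ is convolution in $z$. The distribution $\p_t\sigma$ is $F$ minus point masses $\dot P_j$ at $Z_j$. So $\psi^{\rm w}$ is smooth, and
\begin{equation}\label{wake}
\p_t\psi^{\rm w}=F*\Psi_1-\sum_j\dot P_j\Psi_1^{(j)},\qquad [\psi^{\rm w}/y]_\infty\lesssim R^{3/2}(r+r_1)^{-2}.
\end{equation}

\medskip\noindent\textbf{Step 4: the tilt.}
Let $\mathcal J(y)=\int(\Psi-\Psi_1)\,dz$ and $\mathcal N(y)=\int\chi(z/r_1)\Psi_z^2\,dz$. The function $\mathcal J$ vanishes for $r\ge2r_1$. For $r\le2r_1$, the range $r_1/2\le z\le r_1$ alone gives $\mathcal N\gtrsim y^2r_1^{-7}$. Define
\[
g(y)=-\int_y^\infty\big(1-\chi(r'/R^6)\big)\frac{\mathcal J}{\mathcal N}\,dy',\qquad \Psi_2=g(y)\,\chi(z/r_1)\,\Psi_z,\qquad \psi^{\rm t}=\sum_j\frac{\dot P_j}{P_j}\Psi_2^{(j)},
\]
where $r'=\sqrt{2y'}$. The function $g$ is constant near the axis. The function $yg'$ and its derivatives $(r\p_r)^i$, $i\le10$, are $\lesssim R^5\Lambda^C$. Since $\log(1/R)\le\Lambda$, the same is true of $g$. Hence $\Psi_2$ is odd in $z$, is supported in $\mathcal C$, and satisfies
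\begin{equation}\label{Psi2}
[\Psi_2/y]_\infty\lesssim R\Lambda^C .
\end{equation}

We collect the terms of $\cE[\psi]$ which move with the vortices and are proportional to $\dot P_j$. They equal $\sum_j\dot P_j\mathcal S^{(j)}$, where
\[
\mathcal S=L(\Psi-\Psi_1)+\cB(\Psi,\Psi_2)-cR^{-3}\p_zL\Psi_2 .
\]
This function is even in $z$ and supported in $\mathcal C$. An integration by parts gives
\[
\int(\Psi_z\,\p_y\Psi_2+\p_z\Psi_2\,\Psi_y)\,dz=\int(\Psi_z\,\p_y\Psi_2-\Psi_2\Psi_{zy})\,dz=g'\mathcal N .
\]
By \eqref{means}, $\int\mathcal S\,dz=\p_y^2(g'\mathcal N-\mathcal J)=0$ for $r\ge2R^6$. For these $r$ we have $\mathcal S=\p_zQ_1$, with $Q_1$ odd in $z$ and supported in $\mathcal C$. Put $\Theta^{\rm t}=\sum_j\dot P_jr^4Q_1^{(j)}$. By \eqref{bilinear}, \eqref{hbounds} and \eqref{Psi2},
\begin{equation}\label{Thetat}
[\Theta^{\rm t}]_\infty\lesssim\Lambda^C(r/R)^2,\qquad [\Theta^{\rm t}]_1\lesssim R\Lambda^C .
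\end{equation}
On the support of $\Theta^{\rm t}$, the lower bound in \eqref{Q} gives $\Theta^{\rm h}\ge R^{-9/20}(r/R)^4$. This dominates $|\Theta^{\rm t}|$ when $(r/R)^2\ge R^{2/5}$. For smaller $r$ we have $|\Theta^{\rm t}|\le R^{7/20}$. Therefore
\begin{equation}\label{positive}
\Theta^{\rm h}+\Theta^{\rm t}\ge-\delta .
\end{equation}

\medskip\noindent\textbf{Step 5: the steady waves.}
Let $\chi_k=\chi(2^kr)-\chi(2^{k+1}r)$ and $\tilde\chi_k=\chi_{k-1}+\chi_k+\chi_{k+1}$. Define
\[
\psi^{\rm s}=\sum_{k\ge3,\ 2^{1-k}\ge r_1}\tilde\chi_k\Big(2^{-3k/2}\cos(2^kz)-2^{1+k/2}F(z)\sin(2^kz)\int_0^y\chi_k\,\mathfrak m\,dy'\Big).
\]
This function is even in $z$ and supported in $r_1/8\le r\le\frac12$. With any number of derivatives,
\begin{equation}\label{psis}
[\psi^{\rm s}/y]_\infty\lesssim(r+r_1)^{-1/2}.
\end{equation}
Expand the product $\psi^{\rm s}_z\psi^{\rm s}_y$. The terms in which $\p_z$ falls on $F$ have size $\lesssim r$. Among the others, the non-oscillating terms add up to $\sum_k\chi_kF\mathfrak m=F\mathfrak m$. The rest oscillate in $z$ at frequencies $\simeq1/r$, with amplitudes which are bounded together with their $z$ derivatives. The function $\psi^{\rm s}_z\psi^{\rm s}_y-F\mathfrak m$ is odd, so it has an even periodic primitive $K$ in $z$ with mean zero. One integration by parts gives $[K]_\infty\lesssim r$. By \eqref{flux},
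\begin{equation}\label{Es}
L(F*\Psi_1)+\{\psi^{\rm s},L\psi^{\rm s}\}=r^{-4}\p_z\Theta^{\rm s},
\end{equation}
where
\[
\Theta^{\rm s}=r^4\p_y^2\big(K+G\mathfrak m-G*\Psi_1\big)+r^4\mathcal Q(\psi^{\rm s})-r^2\,F'*\Psi_1 .
\]
We have $[G\mathfrak m-G*\Psi_1]_\infty\lesssim\int r^2|z|(r_1+|x|)^{-3}dz\lesssim r$. The last two terms are $\lesssim r$ by \eqref{psis} and Step 3. Thus $\Theta^{\rm s}$ is even in $z$ and independent of $t$, and with any number of derivatives
\begin{equation}\label{Thetas}
[\Theta^{\rm s}]_\infty\lesssim r .
\end{equation}

\medskip\noindent\textbf{Step 6: the mean shear.}
Call a function \emph{reversible} if it is $\tau$-periodic in time and invariant under $(z,t)\mapsto(-z,-t)$. The four stream functions and the three functions $\Theta$ defined so far are reversible. The terms of $\cE[\psi^{\rm h}+\psi^{\rm t}+\psi^{\rm w}+\psi^{\rm s}]$ not yet accounted for are
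\begin{align*}
\cE_1={}&\sum_j\frac d{dt}\Big(\frac{\dot P_j}{P_j}\Big)L\Psi_2^{(j)}+\tfrac12\cB(\psi^{\rm t},\psi^{\rm t})\\
&+\cB(\psi^{\rm h}+\psi^{\rm t},\psi^{\rm w}+\psi^{\rm s})+\tfrac12\cB(\psi^{\rm w},\psi^{\rm w})+\cB(\psi^{\rm w},\psi^{\rm s}).
\end{align*}
Applying \eqref{means} term by term gives $\fint_\Tt\cE_1\,dz=\p_y^2\mathcal F$, where $\mathcal F(y,t)$ is the corresponding sum of averages. By reversibility, $\mathcal F$ is odd and $\tau$-periodic in $t$.

Set $\varpi=r^2R\,\hat r^{-3}\le\min\{1,R/r\}$. By \eqref{hbounds}, \eqref{wake}, \eqref{Psi2} and \eqref{psis},
\begin{equation}\label{classes}
[\psi^{\rm h}/y]_1+[\psi^{\rm t}/y]_1+[\psi^{\rm w}/y]_1\lesssim\delta^{-10}R^{3/2}\hat r^{-2},\qquad [\psi^{\rm w}/y]_\infty+[\psi^{\rm s}/y]_\infty\lesssim\delta^{50}R^{-1/2}.
\end{equation}
We estimate $r^4[\cE_1]_1+[\mathcal F]_\infty$ by \eqref{bilinear}. The second line of $\cE_1$ contributes $\lesssim\delta^{40}\varpi$. The first line is supported in the translates of $\mathcal C$. It contributes $\lesssim r^2R^{-1}\Lambda^C\lesssim R\Lambda^C\varpi$, because $\dot P_j/P_j$ is $O(R^{-3/2})$ and its derivative is $O(R^{-3})$. Altogether, $r^4[\cE_1]_1+[\mathcal F]_\infty\lesssim\delta^{40}\varpi$.

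Define $\psi^{\rm m}(y,t)=\int_0^t\mathcal F\,dt'$. It is reversible, and
\begin{equation}\label{psim}
[\psi^{\rm m}/y]_\infty\lesssim\delta^{40}R^{5/2}\hat r^{-3}\le\delta^{40}\min\{R^{-1/2},R^{3/2}\hat r^{-2}\}.
\end{equation}
The function
\[
\cE_2=\cE_1-\p_y^2\mathcal F+\cB(\psi^{\rm m},\psi^{\rm h}+\psi^{\rm t}+\psi^{\rm w}+\psi^{\rm s})
\]
has mean zero in $z$, by \eqref{means}. Let $r^{-4}\Theta^{\rm m}$ be its primitive with mean zero. Then $\Theta^{\rm m}$ is reversible, and \eqref{bilinear}, \eqref{classes} and \eqref{psim} give
\begin{equation}\label{Thetam}
[\Theta^{\rm m}]_\infty\lesssim\delta^{30}\varpi .
\end{equation}
Adding up \eqref{Eh}, \eqref{wake}, Step 4 and \eqref{Es}, we arrive at
\begin{equation}\label{total}
\cE[\psi]=r^{-4}\p_z\Theta+\cE_0\quad\text{for }r\ge2R^6,\qquad \Theta:=\Theta^{\rm h}+\Theta^{\rm t}+\Theta^{\rm s}+\Theta^{\rm m}.
\end{equation}
Each of the five stream functions, divided by $y$, is smooth up to $y=0$. These quotients, and $\Theta$ on $\{r\ge2R^6\}$, have derivatives of each fixed order bounded by a fixed power of $1/R$.

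\medskip\noindent\textbf{Step 7: admissibility.}
For $k<n$ let $\Theta_k=\Theta^{\rm s}+C2^{-k}$, with $C$ so large that $\Theta_k\ge2^{-k}$ on $I_k$. Both sides of \eqref{balance} vanish for $(\psi^{\rm s},\Theta_k)$, since these functions are even in $z$ and steady. The $C^4$ bounds follow from \eqref{psis} and \eqref{Thetas}. On $\{r\ge\delta\}$ the tilt vanishes, and the $C^1$ norm of $\vel[\psi^{\rm h}+\psi^{\rm w}+\psi^{\rm m}]$ is $\lesssim R^{3/2}\delta^{-14}$. This proves (ii).

On $I_n$ put
\[
\widetilde\Theta=\Big(1-\chi\Big(\frac r{2R^6}\Big)\Big)\Big(1-\chi\Big(\frac{\delta-r}{\delta^5}\Big)\Big)\Theta,\qquad \Phi=\int_\Tt\widetilde\Theta\,\psi_z\,dz .
\]
The flux $\Phi$ is odd and $\tau$-periodic in $t$, and vanishes near the ends of $I_n$. Its largest part cancels, which is the reason for using two vortices. Indeed, parity about $Z_j$ gives $\int\Theta^{\rm h}\psi^{\rm h}_z\,dz=\int\Theta^{\rm t}\psi^{\rm t}_z\,dz=0$. Each of $\int\Theta^{\rm h}\psi^{\rm t}_z\,dz$ and $\int\Theta^{\rm t}\psi^{\rm h}_z\,dz$ is a function of $y$ multiplied by
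\[
P_0\dot P_0+P_1\dot P_1=0 .
\]
For the other terms we use \eqref{hbounds}, \eqref{Thetat} and \eqref{Thetas}--\eqref{Thetam}. A derivative $r\p_r$ of the cutoffs costs at most $C\delta^{-4}$. We obtain
\begin{align*}
\tau|\p_y\Phi|&\lesssim\frac{R^{3/2}}{\delta^4\hat r}\Big([\Theta^{\rm h}+\Theta^{\rm t}]_1\,[(\psi^{\rm w}+\psi^{\rm s}+\psi^{\rm m})/y]_\infty+[\Theta^{\rm s}+\Theta^{\rm m}]_\infty\,[\psi/y]_1\Big)\\
&\lesssim\frac R{\delta^4\hat r}\Big(\delta^{40}+\delta^{-10}(r+\delta^{30})\Big)\lesssim\delta .
\end{align*}
Since $\Phi$ has zero mean in time, $|\int_0^t\p_y\Phi\,dt'|\lesssim\delta$ for all $t$. The same bounds and \eqref{positive} give $\int|\widetilde\Theta|\,dz\lesssim\delta$ and $\widetilde\Theta\ge-C\delta$ on $I_n$. Hence, for $C'$ large,
\[
\Theta_n:=\widetilde\Theta-\fint_\Tt\widetilde\Theta\,dz+\frac1{2\pi}\int_0^t\p_y\Phi\,dt'+C'\delta
\]
is at least $\delta$. It differs from $\widetilde\Theta$ by a function of $(y,t)$, so $\int\Theta_n\psi_z\,dz=\Phi$ and \eqref{balance} holds. Also $\iint\Theta_nr^{-2}\,dzdy\lesssim\delta\log(1/R)$. This proves (iii).

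\medskip\noindent\textbf{Step 8: conclusion.}
For $r\le4R^6$ we use the crude bound
\[
|\cE[\psi]|\lesssim y^{-1}\big([\psi_t/y]_\infty+R^{-1}[\psi/y]_\infty^2\big)\lesssim R^{-5}/y .
\]
The primitive in $y$ of $\chi(r/2R^6)\cE[\psi]$ appearing in \eqref{uncurl} is then $\lesssim R^{-5}\log(4R^6/r)$ on $\{r\le4R^6\}$ and zero elsewhere. Its $L^2$ norm is $\lesssim R$. By \eqref{total} and \eqref{uncurl},
\[
\big\|E[\vel[\psi]]-(1-\chi(r/2R^6))\,\Theta r^{-3}e_r\big\|_*\lesssim1 .
\]
The radial force here differs from the one in (i) by three terms. The first is $\Theta^{\rm m}r^{-3}e_r$ on $\{r\ge\delta\}$, which is $O(R\delta^{-4})$. The second is a force $O(\delta^{-2})$ on the layer $\delta-2\delta^5\le r\le\delta$, whose volume is $O(\delta^6)$. The third is a radial force independent of $z$, which is a gradient. This proves (i).

Finally, the fields $\vel[\psi^{\rm h}]-\mathcal H_n$, $\vel[\psi^{\rm t}]$, $\vel[\psi^{\rm w}]$ and $\vel[\psi^{\rm m}]$ are $O(\delta)$ in $L^2$. This follows from the choice of $\ff$ and from \eqref{Psi2}, \eqref{wake} and \eqref{psim}. They are $O(R^{-C})$ in $H^1$. The $k$-th term of $\psi^{\rm s}$ gives a field which is $O(2^{-k/2})$ in $L^2$ and $O(2^{k/2})$ in $H^1$. Interpolation proves (iv). \qed

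\section{Discussion}

The condition $\zeta_2>0$ of \cite{CV,DN} is the end of the line $\zeta_p=\frac32(2-p)$. A bound strictly above this line, at any one order $p\le2$, implies that weak inviscid limits are Euler solutions. Bounds on the line for all $p\in[p_0,2]$ do not, even if they hold at every time and scale. In our example the limit satisfies the Euler equations away from the axis, and is driven by an additional force supported on the axis. At each instant the energy responsible for this force concentrates at only two points.

We have not proved sharpness in every setting covered by Theorem \ref{thm1}. Our number $p_0$ is close to $2$, because the rings of Proposition \ref{gas} are very thin. The argument does not decide whether the line is sharp for $\frac65\le p<p_0$. The rings also circulate in a periodic direction, so the example does not transfer as it stands to a bounded domain of $\Rr^3$. We have not treated sharpness in two dimensions. Lastly, the forces converge only weakly in $L^2_tL^2_x$, which is the hypothesis made in \cite{DN}. We do not know whether a smaller exponent suffices for unforced three-dimensional flows.

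\appendix
\section{Smoothing a material vortex sheet}

\begin{lemma}\label{sheet}
Let $v$ be smooth. Let $\tilde w$ be compactly supported, and smooth up to either side of a smoothly moving closed surface $S_t$. Assume that the normal component of $v+\tilde w$, from either side, equals the normal speed of $S_t$. Let $K\ge2$ bound the area of $S_t$, the inverse width of a tubular neighborhood of $S_t$, and the one-sided $C^2_{x,t}$ norms of $v$ and $\tilde w$ within distance $1/K$ of the support of $\tilde w$. Then, for $h\le K^{-C}$, the spatial mollification $w=\varrho_h*\tilde w$ satisfies
\[
\|E[v+w]-E[v+\tilde w]\|_{L^2(\mathcal P)}\le K^Ch^{1/2}.
\]
Here $C$ is absolute, and $E[v+\tilde w]$ is computed pointwise off $S_t$.
\end{lemma}

\begin{proof}
At distance more than $h$ from $S_t$ we have $w-\tilde w=O(Kh)$ in $C^1_{x,t}$. The remaining set has volume at most $K^Ch$, so it suffices to bound $E[v+w]$ there by $K^C$. Let $u=v+w$. Denote by $n$ the unit normal of $S_t$, by $c$ its normal speed, and by $j$ the jump of $\tilde w$. The distribution $(\nabla_x,\p_t)\tilde w$ is a bounded function plus $j\otimes(n,-c)\,dS$. Up to terms bounded by $K^C$, $E[u](x)$ therefore equals
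\[
\int_{S_t}\varrho_h(x-x')\,\big(u(x)\cdot n(x')-c(x')\big)\,j(x')\,dS(x').
\]
If $|x-x'|\le h$, then $u(x)$ is within $K^Ch$ of a convex combination of the two traces of $v+\tilde w$ at $x'$. Both traces have normal component $c(x')$. The factor in parentheses is thus at most $K^Ch$, while $\int_{S_t}\varrho_h\,dS\le C/h$.
\end{proof}

\end{document}
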